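\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness and non-uniqueness of invariant measures of
McKean-Vlasov stochastic reaction-diffusion equations on unbounded domains
without large damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

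{\bf Abstract.}
We study McKean-Vlasov stochastic reaction-diffusion equations on $\R^n$ with
polynomial reaction terms, arbitrary positive damping, finite-dimensional additive
noise, and a weak interaction that is Lipschitz for the Wasserstein distance $\W_2$.
We first prove that the equation with frozen interaction contracts $\W_2$
exponentially. For this, $n+1$ Brownian motions of arbitrarily small amplitude are
enough, and one is enough for the Allen-Cahn equation on the line. We deduce that the
pullback measure attractor is a single exponentially attracting trajectory, which gives
a unique invariant measure in the autonomous case and a unique periodic measure in the
periodic case. Finally, we show that exponential mixing of the equation without
interaction does not suffice for this conclusion: for every $q\in(1,2]$ there is such an
equation in which a $\W_q$-Lipschitz interaction creates infinitely many invariant
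measures, however weak it is. For $q=1$ this does not happen in the class considered.

\section{Introduction}

The subject of this paper is the long time behavior of the laws of solutions to the
McKean-Vlasov stochastic reaction-diffusion equation
\be\label{eq}
du-\Delta u\,dt+\lambda u\,dt+f(t,x,u)\,dt
=\eps g(t,x,u,\mathcal L_{u(t)})\,dt+\sum_{k=1}^m\theta_k(x)\,dW_k(t),
\quad t>\tau,\ x\in\R^n,
\ee
with initial data $u(\tau)=u_\tau$ in $L^2(\R^n)$. Here $\lambda>0$, $f$ is a polynomial
in $u$ of odd degree, $\mathcal L_{u(t)}$ is the law of $u(t)$, the number $\eps\ge0$
is the strength of the interaction, and $W_1,\dots,W_m$ are independent two-sided real
Brownian motions on a filtered probability space
$(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$.

Equations depending on the law of the solution go back to McKean \cite{McK}, and measure
attractors to Schmalfuss \cite{Sch}. Shi, Shen, Lu and Wang \cite{SSLW} brought the two
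subjects together. For equations like \eqref{eq}, with multiplicative noise allowed and
with coefficients Lipschitz in the law for $\W_2$, they constructed pullback measure
attractors and proved their upper semicontinuity as the interaction vanishes. They
obtained a unique invariant or periodic measure when $\lambda$ is larger than a sum of
constants which includes the upper bound of $-\partial_uf$. In that regime any two
solutions approach each other whether or not there is noise. Related later work includes
\cite{CCL,CSW,LL}.

We ask what happens for small $\lambda$, when the deterministic equation may have many
stable equilibria and uniqueness has to come from the noise. Some restriction on the
interaction is unavoidable because of phase transitions \cite{Daw,LL}, so we take
$\eps$ small.

For $\eps=0$, exponential mixing with highly degenerate noise is known on compact domains
from Hairer and Mattingly \cite{HM11}, from Butkovsky and Scheutzow \cite{BS}, who use
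the comparison principle and need only one Brownian motion, and from Liu, Xiang and Zhang
\cite{LXZ} for localized noise on an interval. On the whole line, Nersesyan and Zhao
\cite{NZ} proved it for the Ginzburg-Landau equation with sufficiently nondegenerate
noise. These results concern distances of the type $\W_1$. Likewise, the results of
\cite{EGZ,HW} on weakly interacting nondegenerate diffusions in finite dimension measure
the interaction in distances of $\W_1$ or total variation type. For an interaction as in
\cite{SSLW}, a perturbation argument requires the estimate
\be\label{goal}
\W_2(P^*_{\tau,t}\mu,P^*_{\tau,t}\nu)\le Ce^{-\gamma(t-\tau)}\,\W_2(\mu,\nu),
\ee
where $P^*_{\tau,t}\mu$ denotes the law at time $t$ of the solution with law $\mu$ at
time $\tau$. A bound with a power less than one on the right, which is what reflection
coupling gives \cite{LW}, is not enough. Without global dissipativity, \eqref{goal} is
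delicate even for elliptic diffusions in finite dimension; see
\cite{Wang,Mon1,Mon2}. We know of no published result of this kind for a
non-contractive stochastic PDE with highly degenerate noise.

Our first result is \eqref{goal} for $\eps=0$, and more generally for any small frozen
interaction (see Theorem \ref{thm:W2}). We assume that $\theta_1\ge0$ is positive where
the damping does not dominate $-\partial_uf$, and that the noise distinguishes the points
of some open set from all other points. For example, every $\lambda>0$ and every
$\sigma>0$ are allowed if
$$
m=n+1,\qquad \theta_1=\sigma e^{-|x|^2},\qquad \theta_{k+1}=x_k\theta_1\quad(1\le k\le n).
$$
For the Allen-Cahn equation on $\R$, one Brownian motion with a smooth positive profile
is enough, provided $|\theta_1'|$ has only one maximum point.

Our second result is that, under the same conditions and for small $\eps$, the pullback
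measure attractor of \eqref{eq} is a singleton that attracts exponentially in $\W_2$.
Consequently there is exactly one invariant, respectively periodic, measure. It lies
within $\W_2$-distance $O(\eps)$ of the one for $\eps=0$ and satisfies a Poincar\'e
inequality (see Theorem \ref{thm:main}).

Our third result shows that mixing cannot take the place of \eqref{goal}. We exhibit an
Allen-Cahn equation on $\R$ with one positive, even noise profile which is exponentially
mixing, and which keeps a unique invariant measure under all weak $\W_1$-Lipschitz
interactions. Nevertheless one fixed $\W_2$-Lipschitz function $g$ gives it infinitely
many invariant measures for {\it every} $\eps>0$. The same construction works with any
$\W_q$, $1<q\le2$, in place of $\W_2$ (see Theorem \ref{thm:counter}).

The main obstacle to \eqref{goal} is visible in this example. Two solutions driven by the
same noise approach each other with high probability, but on rare events they separate so
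fast that the second moment of the linearized flow grows exponentially. We therefore work
with the gradient estimate dual to \eqref{goal}, as in Kuwada \cite{Kuw}. Integration by
parts on Wiener space bounds the gradient of the transition operator by a fraction of the
gradient of the test function plus a standard deviation (Lemma \ref{lem:grad}). On the
rare events we estimate this standard deviation without differentiating, by the
Poincar\'e constant of the transition probability. That constant is in turn controlled by
the gradient estimates at earlier times, and the resulting recursion closes because the
events are exponentially rare.

Several ingredients come from earlier work. The use of order to obtain synchronization
follows \cite{FGS,BS}. The combination of a gradient estimate with a contracting event
is that of \cite{HM08}. Polynomial brackets and Wiener polynomials are taken from
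\cite{BM,HM11}, and density of the range of the linearized control operator is the
nondegeneracy condition of \cite{KNS}. The counterexample exploits the link between moment
Lyapunov exponents and power laws near an invariant set, familiar from \cite{BaS}. Unlike
\cite{SSLW}, we do not treat multiplicative noise or non-polynomial $f$, and our bound on
$\eps$ is not explicit.

Section 2 collects the tools we quote. Section 3 states the assumptions and constructs
the solutions, and Section 4 contains uniform estimates. Section 5 treats solutions driven
by the same noise, and Section 6 proves the contraction in $\W_2$. The uniqueness theorem
is in Section 7 and the counterexample in Section 8.

We write $H=L^2(\R^n)$, with norm $\|\cdot\|$, and $X=H\cap L^\infty(\R^n)$. The norm of
$L^r(\R^n)$ is $\|\cdot\|_r$, and $(\xi,\eta)=\int\xi\eta\,dx$. For an operator,
$\|\cdot\|$ is its norm on $H$. We put $\rho(x)=e^{-|x|}$,
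$\Theta y=\sum_k y_k\theta_k$ for $y\in\R^m$, and $\sd(Z)=(\Var Z)^{1/2}$.

\section{Preliminaries}

Let $\cP_2(H)$ be the set of Borel probability measures on $H$ with finite second moment,
and $\W_q$, $1\le q\le 2$, the Wasserstein distances on it. For $\eta>0$, let
$\mathcal D_\eta$ consist of the families $D=\{D(\tau)\}_{\tau\in\R}$ of nonempty subsets
of $\cP_2(H)$ such that $e^{\eta\tau}\sup_{\mu\in D(\tau)}\mu(\|\cdot\|^2)\to0$ as
$\tau\to-\infty$. A family $\mathcal A\in\mathcal D_\eta$ of $\W_q$-compact sets is the
{\it $\mathcal D_\eta$-pullback measure attractor} for $\W_q$ if
$P^*_{\tau,t}\mathcal A(\tau)=\mathcal A(t)$ for $\tau\le t$ and
$$
\lim_{\tau\to-\infty}\ \sup_{\mu\in D(\tau)}\ \inf_{\nu\in\mathcal A(t)}
\W_q(P^*_{\tau,t}\mu,\nu)=0\qquad\text{for all } D\in\mathcal D_\eta,\ t\in\R .
$$
There is at most one such family. Attraction in $\W_q$ implies attraction in the bounded
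Lipschitz metric used in \cite{SSLW}. A {\it $T$-periodic measure} is a family
$\{\mu_t\}\subset\cP_2(H)$ with $P^*_{\tau,t}\mu_\tau=\mu_t$ and $\mu_{t+T}=\mu_t$. It
is an {\it invariant measure} if it does not depend on $t$.

We use the following known results.

\begin{prop}\label{prop:known}
{\rm(i) \cite[Chapter 5]{Bog}} Let $Z$ be a Borel function on the Wiener space over
$[0,T]$ such that $|Z(w+\int_0^\cdot h)-Z(w)|\le C\|h\|_{L^2}$ for all $w$ and $h$. Then
$Z$ is in the domain of the Malliavin derivative $D$, which is a closed operator on
$L^2(\Omega)$. The derivative of $Z$ in the direction $\int_0^\cdot h$ is
$\int_0^TD_sZ\cdot h(s)\,ds$, and for deterministic $h$,
$$
\E\int_0^TD_sZ\cdot h(s)\,ds=\E\Big[Z\int_0^Th\cdot dW\Big],\qquad
\Var Z\le\E\int_0^T|D_sZ|^2ds .
$$

{\rm(ii) \cite{BD}} If $\Psi\ge0$ is a Borel function on that space and $h$ is a square
integrable process adapted to $W$, then
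$-\log\E e^{-\Psi(W)}\le\E\big[\Psi(W+\int_0^\cdot h)+\frac12\int_0^T|h|^2ds\big]$.

{\rm(iii) \cite[Theorem 8.3.1]{AGS}} If a weakly continuous curve
$(\mu_r)_{0\le r\le1}$ in $\cP_2(\R^N)$ solves
$\partial_r\mu_r+\operatorname{div}(b_r\mu_r)=0$ in distributions, then
$\W_2(\mu_0,\mu_1)^2\le\int_0^1\int|b_r|^2d\mu_r\,dr$.

{\rm(iv) \cite{SS}} Let $c$ be bounded and let $Y\in L^2_{loc}(0,1;H^2(\R^n))$ solve
$\partial_sY+\Delta Y=cY$. If $Y=0$ on $(0,1)\times O$ for a nonempty open set $O$, then
$Y=0$.
\end{prop}

The next lemma is a version of the results on Wiener polynomials in \cite{BM,HM11}. Its
proof is the roughness argument of \cite{FS}.

\begin{lem}\label{lem:wiener}
There is a set $\Omega_0$ of locally $\frac13$-H\"older paths, of full Wiener measure,
with the following property. Let $w\in\Omega_0$, and let $P(s,y)$ be a polynomial in
$y\in\R^m$ whose coefficients are locally $\frac12$-H\"older in $s\in(0,1)$. If
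$P(s,w(s))=0$ on $(0,1)$, then all the coefficients vanish.
\end{lem}

\begin{proof}
Fix $i$, $k$ and $s$. The event that $|W_k(s+h)-W_k(s)|\ge i\sqrt h$, while
$|W_l(s+h)-W_l(s)|\le\sqrt h$ for $l\ne k$, has positive probability independent of $h$.
By Blumenthal's zero-one law it occurs almost surely for arbitrarily small
$h\in\{2^{-j}\}$. Let $\Omega_0$ be the set of locally $\frac13$-H\"older paths for which
this holds for all $i$, $k$ and rational $s$.

Given $w\in\Omega_0$, $k$ and rational $s$, choose corresponding numbers $h_i\to0$ and put
$\delta_i=w_k(s+h_i)-w_k(s)$. Taylor's formula gives
$0=\partial_{y_k}P(s,w(s))\,\delta_i+O(\delta_i^2)+O(\sqrt{h_i})$. Dividing by $\delta_i$
shows that $\partial_{y_k}P(s,w(s))=0$ for rational $s$, hence for all $s$. By induction
all derivatives of $P(s,\cdot)$ vanish at $w(s)$.
\end{proof}

\section{Assumptions and existence of solutions}

Let $\psi_1\in X$ be nonnegative, and let $\phi_1\ge0$ be continuous and tend to zero at
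infinity. We use the following conditions.

\medskip\noindent
{\bf(H1)} $f(t,x,u)=u^d+\sum_{j=0}^{d-1}a_j(t,x)u^j$ with $d\ge3$ odd. The $a_j$ are
bounded and uniformly $\frac12$-H\"older on $\R\times\R^n$, and
$$
|a_0(t,x)|\le\psi_1(x),\qquad \partial_uf(t,x,u)\ge-\phi_1(x).
$$

\noindent
{\bf(H2)$_q$} ($1\le q\le2$) $g$ is measurable and of class $C^1$ in $u$, with
$|\partial_ug|\le1$, $|g(t,x,0,\delta_0)|\le\psi_1(x)$ and
$$
|g(t,x,u,\mu)-g(t,x,u,\nu)|\le\psi_1(x)\,\W_q(\mu,\nu).
$$

\noindent
{\bf(H3)} $\theta_k\in H^2(\R^n)\cap W^{2,\infty}(\R^n)$ for all $k$,
$\theta_1\ge0$, $\theta_1\not\equiv0$, and $\theta_1>0$ on $\{\phi_1\ge\lambda\}$.

\medskip\noindent
{\bf(H4)} One of the following holds.
\begin{enumerate}
\item[(a)] There is a nonempty open set $O\subset\{\theta_1>0\}$ such that
$\vartheta=(\theta_1,\dots,\theta_m)$ satisfies $\vartheta(y)\neq\pm\vartheta(x)$
whenever $x\in O$ and $y\in\R^n\setminus\{x\}$.
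\item[(b)] $n=m=1$ and $f=u^3-a(x)u+a_0(t,x)$, where $a\in C_b^\infty(\R)$. The profile
$\theta_1$ belongs to $H^j(\R)$ for all $j$, and $|\theta_1'|$ attains its maximum at
exactly one point.
\end{enumerate}

If $\theta_1>0$ everywhere, (H3) does not restrict $\lambda$. Condition (H4)(a) holds
whenever $\theta_{k+1}=x_k\theta_1$ for $1\le k\le n$, also if $\theta_1$ has compact
support. Conditions (H1) and (H3) are in force from now on.

Fix $\lambda_0\in(0,\lambda/2)$ so small that $\theta_1>0$ on the compact set
$B=\{\phi_1\ge\lambda-2\lambda_0\}$, and put $K=\|\phi_1\|_\infty+\lambda_0$. For
$0\le\eps\le\lambda_0$, let $\cN_\eps$ be the class of functions
$$
F(t,x,u)=f(\tau+t,x,u)-G(t,x,u),\qquad t\ge0,
$$
where $\tau\in\R$ and $G$ is measurable and $C^1$ in $u$, with $|\partial_uG|\le\eps$ and
$|G(t,x,0)|\le\eps\psi_1(x)$. This class is invariant under the shifts
$F_s=F(s+\cdot,\cdot,\cdot)$. Its members satisfy
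\be\label{struct}
\lambda+\partial_uF\ge\lambda_0-K1_B,\qquad
(\lambda u+F)\operatorname{sgn}u\ge\tfrac12|u|^d-C .
\ee
Constants never depend on $F\in\cN_{\lambda_0}$, and they depend on initial data only
where this is stated. Sections 4--6 deal with the frozen equation
\be\label{frozen}
du-\Delta u\,dt+\lambda u\,dt+F(t,x,u)\,dt=\Theta\,dW,\qquad u(0)=u_0 .
\ee

For a bounded measurable $c(t,x)$, let $U_c(t,s)$ be the evolution operator of
$\partial_t\eta=\Delta\eta-c\eta$. By the Feynman-Kac formula it acts on every $L^r$,
preserves positivity, and decreases when $c$ increases. Its adjoint is an operator of the
same kind with time reversed. If $c_k\to c$ boundedly almost everywhere, Duhamel's formula
shows that $U_{c_k}(t,s)$ and its adjoint converge strongly on $L^1$ and on $H$. We call
$c$ {\it admissible} if $c\ge\lambda_0-K1_B$. In that case
\be\label{heat}
|U_c(t,s)\xi|\le e^{K(t-s)}e^{(t-s)\Delta}|\xi|,
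\ee
and the same bound holds for the adjoint.

Given $u_0\in L^\infty$ and a continuous path $w$ with $w(0)=0$, we solve \eqref{frozen}
by requiring that $v=u-\Theta w$ be a mild solution of
\be\label{veq}
\partial_tv=\Delta v-\lambda u-F(t,x,u)+\Delta\Theta w,\qquad u=v+\Theta w,
\ee
bounded on bounded time intervals. The contraction principle gives a unique local
solution, and Lemma \ref{lem:sup} below makes it global. If $u_0\in X$, then $u(t)\in X$
and $u$ is continuous in $H$. If $\tilde u$ is the solution with data $u_0+\xi$ and
$w+\int_0^\cdot h$, then
\be\label{diff}
\tilde u(t)-u(t)=U_c(t,0)\xi+\int_0^tU_c(t,s)\Theta h(s)\,ds,
\ee
where the potential $c=\lambda+\int_0^1\partial_uF(t,x,u+r(\tilde u-u))\,dr$ is
admissible. Hence the flow preserves order, is $e^{Kt}$-Lipschitz in $H$, and extends to
all $u_0\in H$.

From now on $U$ denotes $U_c$ with $c=\lambda+\partial_uF(t,x,u)$, the linearization along
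$u$. By \eqref{diff}, the derivative of $u(t)$ in the direction $(\xi,h)$ is the right
side of \eqref{diff} with $U$ in place of $U_c$. It exists in $H$ if $\xi\in X$, and after
pairing with $\rho$ if $\xi\in L^\infty$. Finally, let
$P_{s,t}\varphi(u_0)=\E\varphi(u(t))$, where $u$ solves the frozen equation with
$u(s)=u_0$, and let $P^F_t\mu$ be the law of $u(t)$ when $u(0)$ has law $\mu$ and is
independent of the noise.

Assume (H2)$_q$ and let $\eps\ge0$ be arbitrary. If $\mathcal L_{u(t)}$ in \eqref{eq} is
replaced by a given continuous curve $\mu_t$ in $\cP_2(H)$, the same construction applies.
The solutions for two curves $\mu_t,\nu_t$ satisfy
\be\label{lip}
\|u(t)-\tilde u(t)\|\le e^{(K+\eps)(t-\tau)}\Big(\|u_\tau-\tilde u_\tau\|
+\eps\|\psi_1\|\int_\tau^t\W_q(\mu_s,\nu_s)\,ds\Big).
\ee
The contraction principle in $C([\tau,\tau+T];\cP_2(H))$ now gives a unique solution of
\eqref{eq} for every $u_\tau\in L^2(\Omega,\mathcal F_\tau;H)$. This defines the maps
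$P^*_{\tau,t}$ of $\cP_2(H)$.

\section{Uniform estimates of solutions}

The first lemma replaces compactness on $\R^n$: up to an exponentially small term, the
linearized flow is controlled by the weight $\rho$.

\begin{lem}\label{lem:lin}
Let $c$ be admissible and $r\in\{1,2,\infty\}$. Then, with constants independent of $c$,
\begin{align}
\|U_c(t,0)\xi\|_r&\le Ce^{-\lambda_0t}\|\xi\|_r
+C\int_0^te^{-\lambda_0(t-s)}\big(\rho,U_c(s,0)|\xi|\big)\,ds,\label{lin1}\\
\|U_c(t,0)^*\xi\|_r&\le C_1e^{-\lambda_0t}\|\xi\|_r+C_t\,(\rho,|\xi|).\label{lin2}
\end{align}
\end{lem}

\begin{proof}
The function $\eta(t)=U_c(t,0)|\xi|$ satisfies
$\partial_t\eta\le\Delta\eta-\lambda_0\eta+K1_B\eta$, so
$$
\|\eta(t)\|_r\le e^{-\lambda_0t}\|\xi\|_r+K\int_0^te^{-\lambda_0(t-s)}\|1_B\eta(s)\|_r\,ds .
$$
For $s\le1$ we use $\|\eta(s)\|_r\le e^K\|\xi\|_r$. For $s\ge1$ we use \eqref{heat} and
the bound $e^{-|x-y|^2/4}\le C\rho(y)$ for $x\in B$, which give
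$\|1_B\eta(s)\|_r\le C(\rho,\eta(s-1))$. This proves \eqref{lin1}. Since
$e^{s\Delta}\rho\le C_t\rho$ for $s\le t$, inequality \eqref{lin2} follows from
\eqref{heat} and \eqref{lin1} applied to the time-reversed potential.
\end{proof}

Let $\mathbf e=(1,0,\dots,0)\in\R^m$.

\begin{lem}\label{lem:sup}
Let $F\in\cN_{\lambda_0}$ and $u_0\in L^\infty$.
\begin{enumerate}
\item[\rm(i)] For all $M\ge0$ and $t>0$,
$$
\|u(t)\|_\infty\le\min\{\|u_0\|_\infty,t^{-1/(d-1)}\}
+C\Big(1+M^{1/d}+\sup_{s\le t}|w(s)-Ms\mathbf e|\Big).
$$
\item[\rm(ii)] For $t\le1$,
$\|u(t;w)-u(t;\tilde w)\|_\infty\le C\sup_{[0,1]}|w-\tilde w|$.
\item[\rm(iii)] If $\|u_0\|_\infty\le R$ and $t_0>0$, then $v=u-\Theta w$ is
$\frac12$-H\"older on $[t_0,1]\times\R^n$, with a constant depending only on $R$, $t_0$
and $\sup_{[0,1]}|w|$.
\item[\rm(iv)] If $u_0=0$, then $\sup_{t\ge0}\E\|u(t)\|^r\le C_r$ for every $r\ge2$.
\end{enumerate}
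\end{lem}

\begin{proof}
(i) Put $\bar w(s)=w(s)-Ms\mathbf e$ and $z=u-\Theta\bar w$. Then
\be\label{zeq}
\partial_tz=\Delta z-\lambda u-F(t,x,u)+M\theta_1+\Delta\Theta\bar w .
\ee
Let $y'=-y^d/2$, $y(0)=\|u_0\|_\infty$. By \eqref{struct}, for large $C$ the function
$y+C(1+M^{1/d}+\sup_{[0,t]}|\bar w|)$ is a supersolution of \eqref{zeq} on $[0,t]$, and
its negative is a subsolution.

(ii) With $\delta=w-\tilde w$, the difference $\eta$ of the two solutions of \eqref{veq}
satisfies $\partial_t\eta=\Delta\eta-c(\eta+\Theta\delta)+\Delta\Theta\delta$, where
$c\ge-K$. Let $A=C\sup|\delta|$ bound both $|\Theta\delta|$ and $|\Delta\Theta\delta|$.
The function $\bar\eta=Ae^{(2K+1)t}$ satisfies $0\le\bar\eta+\Theta\delta\le2\bar\eta$, so
it is a supersolution. In the same way $-\bar\eta$ is a subsolution.

(iii) By (i), $v$ solves the heat equation with bounded initial data and a bounded source.

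(iv) By \eqref{struct},
$(\lambda u+F(u),u)\ge\lambda_0\|u\|^2-C\|u\|-C$. It\^o's formula gives
$\frac d{dt}\E\|u\|^r\le-\lambda_0\E\|u\|^r+C_r$.
\end{proof}

Applying (i) with $M=0$ on $[t-1,t]$, we see that all moments of $\|u(t)\|_\infty$ are
bounded uniformly in $t\ge1$, $u_0$ and $F$. We next show that a steady push by the first
noise makes the equation contractive.

\begin{lem}\label{lem:push}
There is $M\ge1$ with the following property. If $T\ge2$ and
$\sup_{s\le T}|w(s)-Ms\mathbf e|\le1$, then any two solutions driven by $w$ satisfy
$\|u(T)-\tilde u(T)\|_\infty\le Ce^{-\lambda_0T}$, where $C$ is independent of $T$.
\end{lem}

\begin{proof}
Choose $R_0$ such that $\lambda+\partial_uF\ge\lambda_0$ for $u\ge R_0$. It is enough to
prove that every solution is at least $R_0$ on $[2,T]\times B$. Indeed, the potential in
\eqref{diff} is then at least $\lambda_0$ on $[2,T]\times\R^n$, and both solutions are
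bounded at time $2$ by Lemma \ref{lem:sup}(i).

Choose $r,\kappa>0$ such that $\theta_1\ge\kappa$ within distance $r$ of $B$, and let
$R_1=R_0+\sum_k\|\theta_k\|_\infty$. The function $z$ in \eqref{zeq} satisfies
$|z|\le C_2M^{1/d}$ for $1\le t\le T$. For $(t_0,x_0)\in[2,T]\times B$, consider
$$
\underline z=R_1-(R_1+C_2M^{1/d})\Big(t_0-t+\frac{|x-x_0|^2}{r^2}\Big)
$$
on the cylinder $\{t_0-1\le t\le t_0,\ |x-x_0|\le r\}$. On the parabolic boundary
$\underline z\le z$. Where $z<\underline z$ we have $z<R_1$, so $\lambda u+F$ is bounded
above there independently of $M$, and $(\partial_t-\Delta)z\ge M\kappa-C$. On the other
hand $(\partial_t-\Delta)\underline z\le CM^{1/d}$. For large $M$ the maximum principle
gives $z\ge\underline z$. Hence $z(t_0,x_0)\ge R_1$ and $u(t_0,x_0)\ge R_0$.
\end{proof}

\section{Contraction of solutions driven by the same noise}

For $F\in\cN_{\lambda_0}$ and $u_0\in L^\infty$, define
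$$
\Phi^F_t(u_0)=\E(\rho,u(t)),\qquad Q^F_t(u_0)=\E\,U(t,0)^*\rho\ \ge0 .
$$
Thus $Q^F_t$ is the gradient of the increasing function $\Phi^F_t$. Put
$$
\alpha(t)=\sup_{F,u_0}\|Q_t^F(u_0)\|_1,\qquad
\beta(t)=\sup_{F,u_0,\tilde u_0}|\Phi_t^F(u_0)-\Phi_t^F(\tilde u_0)| .
$$
Then $\alpha(t)\le e^{Kt}\|\rho\|_1$, the function $\Phi^F_t$ is $\alpha(t)$-Lipschitz on
$L^\infty$, and $\beta(1)<\infty$. By independence of increments,
\be\label{markov}
\Phi^F_{t+s}(u_0)=\E\,\Phi_t^{F_s}(u(s)),\qquad
Q^F_{t+s}(u_0)=\E\big[U(s,0)^*Q_t^{F_s}(u(s))\big].
\ee
In particular $\beta$ is nonincreasing.

\begin{lem}\label{lem:ab}
There is $\gamma>0$ such that $\alpha(t)+\beta(t)\le Ce^{-\gamma t}$ for $t\ge1$.
\end{lem}

\begin{proof}
Let $t\ge1$ and $Q=Q_t^{F_1}(u(1))$. Apply Proposition \ref{prop:known}(i) to
$(\rho,u(t+1))$ with $h=1_{[1/2,1]}\mathbf e$, and condition on $\mathcal F_1$. We obtain
$$
\E\int_{1/2}^1(Q,U(1,s)\theta_1)\,ds
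=\E\Big[\Phi_t^{F_1}(u(1))\big(W_1(1)-W_1(\tfrac12)\big)\Big]\le\beta(t).
$$
On $[\frac12,1]$ the potential of $U$ is at most $Z=C(1+\sup_{[0,1]}|W|)^{d-1}$. Hence
$\E[e^{-Z}(Q,\tilde\theta)]\le\beta(t)$, where
$\tilde\theta=\int_0^{1/2}e^{s\Delta}\theta_1\,ds$ is continuous and strictly positive.
Given $\delta>0$, choose $C_\delta$ with $\rho\le\delta+C_\delta\tilde\theta$ and
$\PP(Z>C_\delta)\le\delta$. Since $Q\ge0$ and $\|Q\|_1\le\alpha(t)$,
$$
\E(\rho,Q)\le2\delta\,\alpha(t)+C_\delta e^{C_\delta}\beta(t).
$$
We use this conditionally on $\mathcal F_{T-1}$. Together with \eqref{markov} and
\eqref{lin2} for $r=1$, it gives
$$
\alpha(t+T)\le\big(C_1e^{-\lambda_0T}+2\delta C_T\big)\alpha(t)
+C_TC_\delta e^{C_\delta}\beta(t).
$$
Choosing first $T\ge2$ and then $\delta$, we get
$\alpha(t+T)\le\frac12\alpha(t)+C_3\beta(t)$. As $\beta$ is nonincreasing, every positive
multiple $T'$ of $T$ satisfies
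\be\label{arec}
\alpha(t+T')\le\tfrac12\alpha(t)+2C_3\beta(t).
\ee

Take $T'$ so large that the bound in Lemma \ref{lem:push} is at most $1/(32C_3)$, and let
$p>0$ be the probability of the set of paths in that lemma. By \eqref{markov},
\be\label{brec}
\beta(t+T')\le(1-p)\beta(t)+\frac{p}{32C_3}\alpha(t).
\ee
By \eqref{arec} and \eqref{brec}, $V=\beta+\frac p{8C_3}\alpha$ satisfies
$V(t+T')\le\max\{1-\frac{3p}4,\frac34\}V(t)$. Since $V$ is bounded on $[1,1+T']$, the
lemma follows.
\end{proof}

We may assume that $\gamma<\lambda_0$.

\begin{prop}\label{prop:W1}
For all $F\in\cN_{\lambda_0}$, $u_0\in L^\infty$ and $t\ge0$, we have
$\E\|U(t,0)\|\le Ce^{-\gamma t}$. Consequently, solutions with initial data in $H$ satisfy
\be\label{W1}
\E\|u(t)-\tilde u(t)\|\le Ce^{-\gamma t}\|u_0-\tilde u_0\|,\qquad
\W_1(P_t^F\mu,P^F_t\nu)\le Ce^{-\gamma t}\,\W_1(\mu,\nu).
\ee
\end{prop}

\begin{proof}
By \eqref{lin1},
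$\|U(t,0)\|\le Ce^{-\lambda_0t}+C\int_0^te^{-\lambda_0(t-s)}\|U(s,0)^*\rho\|\,ds$.
For $s\ge1$, \eqref{heat} gives $\|U(s,0)^*\rho\|\le C\|U(s,1)^*\rho\|_1$. Since
$U(s,1)^*\rho\ge0$, the expectation of its $L^1$ norm is at most $\alpha(s-1)$. Lemma
\ref{lem:ab} now proves the first claim. Integration along the segment from $u_0$ to
$\tilde u_0$ gives \eqref{W1} for data in $X$, and the general case follows by density.
\end{proof}

In the next section we need a contraction that holds for all initial data at once.

\begin{lem}\label{lem:unif}
There is $\gamma_1>0$ with the following property. For every $F\in\cN_{\gamma/16}$ and
$t\ge0$ there is an event $\Omega_t$, determined by $W|_{[0,t]}$, such that
$\PP(\Omega_t^c)\le Ce^{-\gamma_1t}$ and
$$
\|U(t,0)\|\le Ce^{-\gamma_1t}\quad\text{on }\Omega_t,\text{ for every }u_0\in L^\infty .
$$
\end{lem}

\begin{proof}
We may assume $t\ge8$. By Lemma \ref{lem:sup}(i), $\|u(1)\|_\infty\le R$ with
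$R=C(1+\sup_{[0,1]}|W|)$. Let $u^\pm$ be the solutions that start at time $1$ from the
constants $\pm R$. Every solution $u$ lies between them for $s\ge1$. The difference
$\eta=u^+-u^-\ge0$ solves a linear equation with admissible potential, and
$\E(\rho,\eta(s))\le\beta(s-1)$. By \eqref{lin1} with $r=\infty$ and Lemma \ref{lem:ab},
$\E\|\eta(s)\|_\infty\le Ce^{-\gamma s}$.

At time $s$, the potentials of the linearizations along $u$ and $u^+$ differ by at most
$\gamma/8+\ell(s)$, where
$$
\ell(s)=C\big(1+\|u^+(s)\|_\infty+\|u^-(s)\|_\infty\big)^{d-2}\|\eta(s)\|_\infty .
$$
We bound one factor $\|\eta\|_\infty^{1/2}$ by $(\|u^+\|_\infty+\|u^-\|_\infty)^{1/2}$ and
use the Cauchy-Schwarz inequality. This gives $\E\ell(s)\le Ce^{-\gamma s/2}$ for $s\ge2$.

Let $t_0=\max\{2,\gamma t/(4K)\}\le t/4$, let $U^+$ be the linearization along $u^+$, and
define
$$
\Omega_t=\Big\{\int_{t_0}^t\ell(s)\,ds\le1,\ \ \|U^+(t,t_0)\|\le e^{-\gamma t/2}\Big\}.
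$$
By Markov's inequality and Proposition \ref{prop:W1},
$\PP(\Omega_t^c)\le Ce^{-\gamma t_0/2}+Ce^{-\gamma t/4}$. On $\Omega_t$, monotonicity with
respect to the potential gives
$$
\|U(t,0)\|\le e^{Kt_0}e^{1+\gamma t/8}\|U^+(t,t_0)\|\le Ce^{-\gamma t/8}.\qedhere
$$
\end{proof}

\section{Contraction in the quadratic Wasserstein distance}

In this section we also assume (H4). We begin by showing that the noise reaches all
directions of the linearized equation.

\begin{lem}\label{lem:horm}
Let $\tilde f$ be a locally uniform limit of time translates of $f$, and let
$w\in\Omega_0$. Let $v$ be a bounded distributional solution of \eqref{veq} on
$(0,1)\times\R^n$ with $F=\tilde f$, which is $\frac12$-H\"older on $[t_0,1]\times\R^n$
for every $t_0>0$. Let $U$ be the linearization along $u=v+\Theta w$. If $p\in H$ and
$(p,U(1,s)\theta_k)=0$ for all $k$ and all $s\in(0,1)$, then $p=0$.
\end{lem}

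\begin{proof}
The function $Y(s)=U(1,s)^*p$ solves $\partial_sY+\Delta Y=cY$ with the bounded potential
$c=\lambda+\partial_u\tilde f(s,x,v+\Theta w)$. It is continuous from $[0,1]$ to $H$. On
$(0,1)$ it is locally $\frac12$-H\"older in $H$ and belongs to $L^2_{loc}(H^2)$. Let
$\mathcal S$ be the space of $\zeta\in H^2\cap W^{2,\infty}$ such that $(Y(s),\zeta)=0$ for
all $s\in(0,1)$. It contains every $\theta_k$. For $\zeta\in\mathcal S$, differentiation in
$s$ gives
\be\label{ann}
(Y(s),\Delta\zeta-c(s)\zeta)=0 .
\ee
The left side is a polynomial in $w(s)$ with locally $\frac12$-H\"older coefficients, and
these vanish by Lemma \ref{lem:wiener}.

We claim that there are a nonempty open set $O\subset\{\theta_1>0\}$ and an algebra
$\mathfrak A\subset C_0(\R^n)$ such that $\theta_1\mathfrak A\subset\mathcal S$, the
algebra does not vanish at any point of $O$, and it separates each point of $O$ from every
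other point of $\R^n$. Granting this, the Stone-Weierstrass theorem shows that the uniform
closure of $\mathfrak A$ contains $C_c(O)$. Since $Y(s)\theta_1\in L^1$, it follows that
$Y=0$ on $(0,1)\times O$. Then $Y=0$ by Proposition \ref{prop:known}(iv), and so $p=0$.

{\it Case} (a). The part of top degree of $c$ as a polynomial in $w$ is
$d(\Theta w)^{d-1}$. Therefore $\mathcal S$ is stable under multiplication by all products
of $d-1$ of the $\theta_k$. These products determine $\vartheta(x)$ up to sign, so the
algebra they generate has the required properties.

{\it Case} (b). Write $\theta=\theta_1$ and $L=\partial_x^2+a-\lambda$, and let
$\mathcal S_\infty=\mathcal S\cap\bigcap_jH^j$. For $\zeta\in\mathcal S_\infty$, the
coefficients of $w^2$, $w$ and $1$ in \eqref{ann} give
\be\label{three}
\theta^2\zeta\in\mathcal S_\infty,\qquad (Y,v\theta\zeta)=0,\qquad(Y,L\zeta-3v^2\zeta)=0 .
\ee
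Here $\partial_sv=Lv+wL\theta-(v+\theta w)^3-\tilde a_0$, where $\tilde a_0$ is the
constant term of $\tilde f$. By the interior Schauder estimates $v$ is a classical
solution, and $v_x$ is locally $\frac12$-H\"older in $s$, uniformly in $x$.
Differentiating the middle identity in \eqref{three}, we find
$$
\Big(Y,\ -2v_x(\theta\zeta)_x-v(\theta\zeta)_{xx}
+\theta\zeta\big[wL\theta-\tilde a_0-(v+\theta w)^3+3v(v+\theta w)^2\big]\Big)=0 .
$$
Lemma \ref{lem:wiener} applies again, and the coefficient of $w$ gives
$(Y,\theta\zeta L\theta+3v^2\theta^2\zeta)=0$. We add the last identity in \eqref{three},
written for $\theta^2\zeta$. The terms containing $v$ cancel, and
$$
J\zeta:=L(\theta^2\zeta)+(\theta L\theta)\zeta\in\mathcal S_\infty .
$$
It follows that
$$
8\theta^4(\theta')^2\zeta=J(\theta^4\zeta)-2\theta^2J(\theta^2\zeta)+\theta^4J\zeta
\in\mathcal S_\infty .
$$
Let $\mathfrak A$ be generated by $\theta^2$ and $\theta^4(\theta')^2$. Where $\theta>0$,
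these two functions determine $\theta$ and $|\theta'|$. Let $x_0$ be the maximum point of
$|\theta'|$. On an interval $I$ around $x_0$, $\theta$ is positive and strictly monotone.
Since $\theta'\to0$ at infinity, $O=\{x:|\theta'(x)|>\sup_{\R\setminus I}|\theta'|\}$ is a
nonempty open subset of $I$, and it has the required properties.
\end{proof}

Let $\mathcal C$ be the space of functions $\varphi:X\to\R$ that are Lipschitz for the
norm of $H$ and have at each $u\in X$ a gradient $\nabla\varphi(u)\in H$, in the sense
that $\frac d{dr}\varphi(u+r\xi)|_{r=0}=(\nabla\varphi(u),\xi)$ for $\xi\in X$. Because
$\varphi$ is Lipschitz, the chain rule holds along curves in $X$ whose derivative, taken
in $H$, belongs to $X$. By \eqref{diff}, $P_{s,t}$ therefore maps $\mathcal C$ into
itself, and for $u_0\in X$,
\be\label{chain}
\nabla P_{0,t}\varphi(u_0)=\E\big[U(t,0)^*\nabla\varphi(u(t))\big],\qquad
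D_s\varphi(u(t))=\big((\nabla\varphi(u(t)),U(t,s)\theta_k)\big)_{k\le m}.
\ee
We abbreviate $N_t(\varphi)=(\E\|\nabla\varphi(u(t))\|^2)^{1/2}$.

\begin{lem}\label{lem:local}
For all $R,\delta>0$ there are $C,\eps'>0$ such that, for $F\in\cN_{\eps'}$,
$\varphi\in\mathcal C$ and $u_0\in X$ with $\|u_0\|_\infty\le R$,
$$
\big(\rho,|\nabla P_{0,1}\varphi(u_0)|\big)\le\delta N_1(\varphi)+C\sd(\varphi(u(1))).
$$
\end{lem}

\begin{proof}
Suppose not. Then for all large $j$ there are $F^j\in\cN_{1/j}$, solutions $u_j$ with
initial data bounded by $R$, functions $\varphi_j\in\mathcal C$, and deterministic
$\xi_j$ with $|\xi_j|\le\rho$, such that $p_j=\nabla\varphi_j(u_j(1))$ and
$Z_j=\varphi_j(u_j(1))$ satisfy
\be\label{contra}
\E\|p_j\|^2=1,\qquad \E(p_j,U_j(1,0)\xi_j)>\delta+j\sd(Z_j).
\ee
The left side of the inequality is bounded, so $\sd(Z_j)\to0$.

We regard all random variables as functions on the Wiener space over $[0,1]$. Along a
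subsequence, $p_j\to p$ weakly in $L^2(\Omega;H)$, $\xi_j\to\xi$ weakly in $H$, and the
translates of $f$ occurring in $F^j$ converge locally uniformly to some $\tilde f$. By
Lemma \ref{lem:sup}(i)--(iii), the functions $v_j(t,x;w)$ are pointwise bounded and
equicontinuous in $(t,x,w)$ for $t>0$. By the Arzel\`a-Ascoli theorem we may assume that,
for every $w$, they converge locally uniformly on $(0,1]\times\R^n$ to a function $v$.
This limit is as in Lemma \ref{lem:horm}. Let $U$ be the linearization along it.

For each $w$ the potentials of $U_j$ converge boundedly to that of $U$, so
$U_j(1,s)\to U(1,s)$ strongly on $H$. Moreover $U_j(1,0)(\xi_j-\xi)\to0$ in $H$. Indeed,
$\|U_j(r,0)-e^{r\Delta}\|\le C(w)r$, while for fixed $r>0$ the functions
$e^{r\Delta}(\xi_j-\xi)$ tend to zero pointwise and are dominated by $2e^{r\Delta}\rho$.
All these operators have norm at most $e^K$, so the convergences also hold in
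$L^2(\Omega;H)$.

Hence \eqref{contra} gives $\E(p,U(1,0)\xi)\ge\delta$. By \eqref{chain}, $D_sZ_j$
converges weakly in $L^2(\Omega\times(0,1))$ to $((p,U(1,s)\theta_k))_{k\le m}$. On the
other hand $Z_j-\E Z_j\to0$ in $L^2(\Omega)$, and the graph of $D$ is weakly closed. So
this limit vanishes. Lemma \ref{lem:horm} gives $p=0$ almost surely, a contradiction.
\end{proof}

\begin{lem}\label{lem:grad}
There are an integer $T_0$ and constants $C>0$, $\eps_1\in(0,\gamma/16]$ such that, for
$F\in\cN_{\eps_1}$, $\varphi\in\mathcal C$ and $u_0\in X$,
$$
\|\nabla P_{0,T_0}\varphi(u_0)\|\le\tfrac12N_{T_0}(\varphi)+C\sd(\varphi(u(T_0))).
$$
\end{lem}

\begin{proof}
Let $T\ge1$ be an integer, $T_0=T+1$, $N=N_{T_0}(\varphi)$ and
$p=\nabla P_{T,T_0}\varphi(u(T))$. Then $\E\|p\|^2\le e^{2K}N^2$. By \eqref{chain} and
\eqref{lin2},
$$
\|\nabla P_{0,T_0}\varphi(u_0)\|\le C_1e^{K-\lambda_0T}N+C_T\,\E(\rho,|p|).
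$$
On the event $\{\|u(T)\|_\infty\le R\}$ we apply Lemma \ref{lem:local} conditionally on
$\mathcal F_T$. The complement has probability at most $C/R$, and there we use the
Cauchy-Schwarz inequality. The mean of the conditional variance is at most the variance,
so
$$
\E(\rho,|p|)\le\big(\delta+CR^{-1/2}\big)N+C_{R,\delta}\sd(\varphi(u(T_0))).
$$
It remains to choose first $T$, and then $R$ and $\delta$.
\end{proof}

We can now prove the contraction.

\begin{thm}\label{thm:W2}
Assume {\rm(H1)}, {\rm(H3)} and {\rm(H4)}. There are $C,\gamma_2>0$ such that, for all
$F\in\cN_{\eps_1}$, $\varphi\in\mathcal C$, $u_0\in X$, $\mu,\nu\in\cP_2(H)$ and $t\ge0$,
\begin{align}
\|\nabla P_{0,t}\varphi(u_0)\|^2&\le C^2e^{-2\gamma_2t}\,\E\|\nabla\varphi(u(t))\|^2,
\label{G}\\
\W_2(P^F_t\mu,P^F_t\nu)&\le Ce^{-\gamma_2t}\,\W_2(\mu,\nu).\label{W2}
\end{align}
Moreover, $\Var\varphi(u(t))\le C\,\E\|\nabla\varphi(u(t))\|^2$ for all integers $t\ge1$.
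\end{thm}

\begin{proof}
Let $A(t)$ be the least constant such that
$\|\nabla P_{0,t}\varphi(u_0)\|\le A(t)N_t(\varphi)$ for all $F\in\cN_{\eps_1}$, $\varphi$
and $u_0$. Then $A(0)=1$, $A(t)\le e^{Kt}$ and $A(t+s)\le A(t)A(s)$. For integers $t\ge1$
put $S(t)=\sum_{i=0}^{t-1}A(i)\ge1$.

{\it Step 1: the variance.} We decompose $\varphi(u(t))$ into martingale increments and
apply Proposition \ref{prop:known}(i) on each unit interval. By \eqref{chain},
\be\label{poin}
\Var\varphi(u(t))=\sum_{j=1}^t\E\Var\big(P_{j,t}\varphi(u(j))\,\big|\,\mathcal F_{j-1}\big)
\le C\sum_{j=1}^t\E\|\nabla P_{j,t}\varphi(u(j))\|^2\le C\,S(t)^2N_t(\varphi)^2 .
\ee

{\it Step 2: the variance due to the initial part of the noise.} Let
$Z=\varphi(u(T_0+t))$, $N=N_{T_0+t}(\varphi)$ and $\chi=P_{T_0,T_0+t}\varphi$. Let $w'$ be
the noise on $[0,T_0]$ and $w''$ its increments after $T_0$. A prime or double prime on
$\E$, $\Var$ or $\sd$ refers to the corresponding variable. Since $\chi(u(T_0))=\E''Z$,
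Minkowski's inequality gives
$$
\sd(\chi(u(T_0)))\le\E''\big[\sd'(Z)\big].
$$
Let $\Omega_t$ be the event of Lemma \ref{lem:unif} for $F_{T_0}$. It depends only on
$w''$. For fixed $w''\in\Omega_t$ we have $\|U(T_0+t,T_0)\|\le Ce^{-\gamma_1t}$ for every
$w'$. The Gaussian Poincar\'e inequality in $w'$ therefore gives
$$
\Var'(Z)\le Ce^{-2\gamma_1t}\,\E'\|\nabla\varphi(u(T_0+t))\|^2 .
$$
On the complement, the Cauchy-Schwarz inequality and \eqref{poin} give
$$
\E''\big[1_{\Omega_t^c}\sd'(Z)\big]\le\PP(\Omega_t^c)^{1/2}\sd(Z)
\le Ce^{-\gamma_1t/2}S(T_0+t)N .
$$
Altogether, $\sd(\chi(u(T_0)))\le Ce^{-\gamma_1t/2}S(T_0+t)N$.

{\it Step 3: the recursion.} We apply Lemma \ref{lem:grad} to $\chi$. Since
$N_{T_0}(\chi)\le A(t)N$, we obtain for all integers $t\ge0$
$$
A(t+T_0)\le\tfrac12A(t)+C_4e^{-\gamma_1t/2}S(t+T_0).
$$
Choose $t_0$ with $C_4\sum_{t\ge t_0}e^{-\gamma_1t/2}\le\frac14$, and sum over
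$t_0\le t<t_1$. This gives
$$
S(t_1+T_0)-S(t_0+T_0)\le\tfrac34S(t_1+T_0).
$$
Thus $S$ is bounded, and \eqref{poin} is the asserted Poincar\'e inequality. Also
$A(t)\to0$ along the integers, so $A$ decays exponentially by submultiplicativity. This
proves \eqref{G}.

{\it Step 4: duality.} Let $u_0,\tilde u_0\in X$, and let $\Pi$ be an orthogonal
projection of $H$ of finite rank. Denote by $\mu_r$ the law of $\Pi u(t)$ for the initial
datum $u_0+r(\tilde u_0-u_0)$. For $\zeta\in C_c^\infty((0,1)\times\Pi H)$, integrate the
derivative of $r\mapsto\int\zeta(r,\cdot)\,d\mu_r$ over $(0,1)$. By the definition of
$A(t)$,
$$
\Big|\int_0^1\!\!\int\partial_r\zeta\,d\mu_r\,dr\Big|
\le A(t)\|u_0-\tilde u_0\|\Big(\int_0^1\!\!\int|\nabla\zeta|^2d\mu_r\,dr\Big)^{1/2}.
$$
By the Riesz representation theorem, $\mu_r$ solves a continuity equation whose velocity
has $L^2$ norm at most $A(t)\|u_0-\tilde u_0\|$. By Proposition \ref{prop:known}(iii), the
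same number bounds $\W_2(\mu_0,\mu_1)$. Letting $\Pi$ increase to the identity, we get
\eqref{W2} for Dirac masses in $X$, and by continuity for those in $H$. The general case
follows from the convexity of $\W_2^2$ \cite[Theorem 4.8]{Vil}.
\end{proof}

\section{Singleton attractors, invariant measures and periodic measures}

We return to the McKean-Vlasov equation.

\begin{thm}\label{thm:main}
Let $q\in\{1,2\}$. Assume {\rm(H1)}, {\rm(H2)}$_q$ and {\rm(H3)}, and for $q=2$ also
{\rm(H4)}. There are $\eps_0,\omega,C>0$, independent of $g$, such that the following
holds for $0\le\eps\le\eps_0$.
\begin{enumerate}
\item[\rm(i)] There is a family $\{\mu^\eps_t\}_{t\in\R}$ with bounded moments of every
order such that $P^*_{\tau,t}\mu^\eps_\tau=\mu^\eps_t$ and, for all $\mu\in\cP_2(H)$ and
$\tau\le t$,
\be\label{attr}
\W_q(P^*_{\tau,t}\mu,\mu_t^\eps)\le C\big(1+\mu(\|\cdot\|^2)\big)^{1/2}e^{-\omega(t-\tau)} .
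\ee
Hence $\mathcal A^\eps(t)=\{\mu_t^\eps\}$ is the $\mathcal D_\eta$-pullback measure
attractor of \eqref{eq} for $\W_q$, for every $\eta\in(0,2\omega]$.
\item[\rm(ii)] If $f$ and $g$ are $T$-periodic in time, then $\{\mu_t^\eps\}$ is the only
$T$-periodic measure. If they do not depend on time, it is the only invariant measure.
\item[\rm(iii)] $\sup_{t\in\R}\W_q(\mu^\eps_t,\mu_t^0)\le C\eps$.
\item[\rm(iv)] If $q=2$, then
$\Var_{\mu_t^\eps}(\varphi)\le C\int\|\nabla\varphi\|^2d\mu_t^\eps$ for every
$\varphi\in C^1(H)$ with bounded gradient.
\end{enumerate}
\end{thm}

\begin{proof}
By (H1), $(\lambda u+f(u),u)\ge2\lambda_0\|u\|^2-\|\psi_1\|\|u\|-C$. By (H2)$_q$,
\be\label{gbound}
\|g(t,\cdot,u,\mu)\|\le\|u\|+\|\psi_1\|\big(1+\mu(\|\cdot\|^2)^{1/2}\big).
\ee
If $\eps(1+\|\psi_1\|)\le\lambda_0$, It\^o's formula therefore gives
\be\label{energy}
\frac d{dt}\E\|u\|^2\le-\lambda_0\E\|u\|^2+C_5 .
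\ee
Let $R^2=1+C_5/\lambda_0$ and $\mathcal K=\{\mu:\mu(\|\cdot\|^2)\le R^2\}$. This set is
complete for $\W_q$ and positively invariant. If $\mu_t$ is a trajectory in $\mathcal K$
starting at time $\tau$, then
$$
F^\mu(t,x,u)=f(\tau+t,x,u)-\eps g(\tau+t,x,u,\mu_{\tau+t})
$$
belongs to $\cN_{(1+R)\eps}$. Take $\eps_0$ so small that Proposition \ref{prop:W1} (for
$q=1$) or Theorem \ref{thm:W2} (for $q=2$) applies to this class. Fix $T_1$ such that
$P^F_{T_1}$ contracts $\W_q$ by the factor $\frac14$ for all $F$ in it.

Let $\mu_t,\nu_t$ be two trajectories in $\mathcal K$. By \eqref{lip} and Gronwall's
inequality, $\W_q(\mu_t,\nu_t)\le C\,\W_q(\mu_\tau,\nu_\tau)$ on $[\tau,\tau+T_1]$. Using
\eqref{lip} once more,
\begin{align*}
\W_q(\mu_{\tau+T_1},\nu_{\tau+T_1})
&\le\W_q\big(P^{F^\mu}_{T_1}\mu_\tau,P^{F^\mu}_{T_1}\nu_\tau\big)
+\W_q\big(P^{F^\mu}_{T_1}\nu_\tau,P^{F^\nu}_{T_1}\nu_\tau\big)\\
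&\le\big(\tfrac14+C\eps\big)\W_q(\mu_\tau,\nu_\tau).
\end{align*}
We decrease $\eps_0$ so that the last factor is at most $\frac12$. Then, for some
$\omega\in(0,\lambda_0/2]$,
\be\label{contr}
\W_q(P^*_{\tau,t}\mu,P^*_{\tau,t}\nu)\le Ce^{-\omega(t-\tau)}\W_q(\mu,\nu),\qquad
\mu,\nu\in\mathcal K .
\ee

(i) By \eqref{contr}, the limit $\mu^\eps_t=\lim_{\tau\to-\infty}P^*_{\tau,t}\delta_0$
exists in $\mathcal K$ and satisfies $P^*_{\tau,t}\mu^\eps_\tau=\mu_t^\eps$. Its moments
are bounded by Lemma \ref{lem:sup}(iv). Given $\mu\in\cP_2(H)$, put
$y=(1+\mu(\|\cdot\|^2))e^{-\lambda_0(t-\tau)}$. By \eqref{energy}, the trajectory of $\mu$
is in $\mathcal K$ from the time at which $y=1$ on. So the left side of \eqref{attr} is at
most $Cy^{\omega/\lambda_0}$ if $y\le1$, by \eqref{contr}, and at most $Cy^{1/2}$ if
$y>1$, by \eqref{energy}. Both bounds imply \eqref{attr}.

(ii) Periodicity or constancy of $\mu^\eps_t$ follows from its definition as a limit. Any
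$T$-periodic measure satisfies $\nu_t=P^*_{t-jT,t}\nu_t$ for all integers $j\ge0$, so
$\nu_t=\mu_t^\eps$ by \eqref{attr}.

(iii) By \eqref{gbound} and \eqref{heat}, the solutions for $\eps$ and for $0$ that start
from the same random variable with law in $\mathcal K$ differ by at most $C\eps$ in
$L^2(\Omega;H)$ after time $T_1$. Hence
$\W_q(\mu^\eps_{t+T_1},\mu^0_{t+T_1})\le\frac12\W_q(\mu_t^\eps,\mu_t^0)+C\eps$. Now take
the supremum over $t$, which is finite.

(iv) By Theorem \ref{thm:W2}, the measures $P^*_{t-j,t}\delta_0$ satisfy the Poincar\'e
inequality with a constant independent of the integer $j$. They converge to $\mu^\eps_t$
in $\W_2$.
\end{proof}

\section{Non-uniqueness under arbitrarily weak interaction}

We now show that (H4) cannot be removed from Theorems \ref{thm:W2} and \ref{thm:main},
and that the case $q=1$ of Theorem \ref{thm:main} extends to no $q>1$. Let $n=m=1$ and fix
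$q\in(1,2]$. Put
$$
\lambda=\tfrac12,\qquad a(x)=2\sech^2(x-l)+2\sech^2(x+l),\qquad L=\partial_x^2+a-\lambda .
$$
The spectrum of $\partial_x^2+2\sech^2x$ is $(-\infty,0]\cup\{1\}$. By the min-max
principle and a partition of unity separating the two wells, the two largest eigenvalues
$\nu_1>\nu_2$ of $L$ tend to $\frac12$ as $l\to\infty$, and for large $l$ the rest of the
spectrum lies below $-\frac14$. Fix such an $l$, so large that
$$
\nu_2\ge\tfrac14,\qquad q\nu_2>\nu_1 .
$$
Let $e_1,e_2$ be the normalized eigenfunctions. The function $e_1$ is even and positive,
while $e_2$ is odd and may be taken positive on $(0,\infty)$. Put
$\kappa=3\|e_2\|_\infty^2$ and fix $\sigma>0$ with
\be\label{sigma}
2q\kappa\sigma^2<q\nu_2-\nu_1 .
\ee
The functions $f=u^3-a(x)u$ and $\theta_1=\sigma e_1$ satisfy (H1) and (H3), with
$\phi_1=a$ and $\psi_1=|e_2|$.

For $0\le\delta\le\lambda_0$, consider
\be\label{forced}
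du=(Lu-u^3+\delta e_2)\,dt+\sigma e_1\,dW .
\ee
By \eqref{W1} and Lemma \ref{lem:sup}(iv), the solutions starting from $0$ at time $\tau$
converge in $L^2(\Omega;H)$, as $\tau\to-\infty$, to a stationary solution $u^\delta$. All
its moments are bounded uniformly in $\delta$. Denote its law by $\pi_\delta$. As in the
proof of Theorem \ref{thm:main}(iii), \eqref{W1} gives
$\E\|u^\delta(t)-u^{\delta'}(t)\|\le C|\delta-\delta'|$. By interpolation,
$\delta\mapsto u^\delta(t)$ is continuous in $L^2(\Omega;H)$, uniformly in $t$. Define
$$
M(\mu)=\Big(\int_H|(u,e_2)|^q\,\mu(du)\Big)^{1/q}.
$$
This function is $1$-Lipschitz for $\W_q$. Hence $M(\pi_\delta)$ is continuous in
$\delta$, and $M(\pi_0)=0$ because $u^0$ is even in $x$.

\begin{lem}\label{lem:resp}
$M(\pi_\delta)/\delta\to\infty$ as $\delta\to0$.
\end{lem}

\begin{proof}
Write $u=u^\delta$ and $\check u(t,x)=u(t,-x)$. The odd function $\eta=u-\check u$ solves
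$$
\partial_t\eta=L\eta-c\eta+2\delta e_2,\qquad c=u^2+u\check u+\check u^2 .
$$
Let $V(t,s)$ be the evolution operator of $L-c$ on odd functions, that is, on
$(0,\infty)$ with the Dirichlet condition. It preserves positivity there. So $\eta\ge0$ on
$(0,\infty)$ for solutions starting from $0$, and hence for their limit $u^\delta$. For
$t\ge1$, Duhamel's formula now gives
$$
(u(t),e_2)=\tfrac12(\eta(t),e_2)\ge\delta\int_0^1(e_2,V(t,s)e_2)\,ds .
$$
The operators $\zeta\mapsto e^{-\nu_2t}e_2^{-1}e^{tL}(e_2\zeta)$ form a symmetric Markov
semigroup on $(0,\infty)$ with invariant law $2e_2^2\,dx$. Let $\xi_r$ be the associated
stationary process, and let $\hat\E$ denote expectation over it. By the Feynman-Kac
formula and Jensen's inequality,
$$
(e_2,V(t,s)e_2)=e^{\nu_2(t-s)}\,\hat\E\,e^{-\int_s^tc(r,\xi_r)dr}
\ge\exp\Big(\nu_2(t-s)-\int_s^t(c(r),e_2^2)\,dr\Big).
$$
Since $(c,e_2^2)\le\kappa\|u\|^2$, letting $\delta\to0$ we find, for every $t\ge1$,
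\be\label{liminf}
\liminf_{\delta\to0}\Big(\frac{M(\pi_\delta)}{\delta}\Big)^q
\ge e^{q\nu_2(t-1)}\,\E\exp\Big(-q\kappa\int_0^t\|u^0(s)\|^2ds\Big).
\ee

To bound the expectation from below, we stabilize the zero solution by a feedback. Let $y$
solve
$$
dy=\big(Ly-2\nu_1(y,e_1)e_1-y^3\big)\,dt+\sigma e_1\,dW,\qquad y(0)=u^0(0).
$$
This is \eqref{forced} with $\delta=0$ and with $W$ replaced by $W+\int_0^\cdot h$, where
$h=-2\nu_1(y,e_1)/\sigma$. The function $y$ is even, hence orthogonal to $e_2$, and
It\^o's formula gives
$$
\frac d{dt}\E\|y\|^2\le-2\nu_1\E(y,e_1)^2-\tfrac12\E\|y-(y,e_1)e_1\|^2+\sigma^2 .
$$
Since $2\nu_1\ge\frac12$, it follows that
$$
\E\int_0^t\|y\|^2ds\le2\sigma^2t+C,\qquad
\frac12\,\E\int_0^th^2ds\le\nu_1t+C ,
$$
where $C$ is independent of $t$. We apply Proposition \ref{prop:known}(ii) conditionally on
$u^0(0)$ and use Jensen's inequality. This shows that the right side of \eqref{liminf} is
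at least
$$
\exp\big((q\nu_2-\nu_1-2q\kappa\sigma^2)t-C\big).
$$
By \eqref{sigma}, this tends to infinity with $t$.
\end{proof}

Let $\Gamma(r)=\frac12r\sin^2(\log r)$ for $r>0$ and $\Gamma(0)=0$. Then $|\Gamma'|\le1$,
so $g(x,\mu)=e_2(x)\,\Gamma(M(\mu))$ satisfies (H2)$_q$, and in particular (H2)$_2$.

\begin{thm}\label{thm:counter}
For $\eps=0$, the equation
\be\label{counter}
du=\big(Lu-u^3+\eps g(x,\mathcal L_{u(t)})\big)\,dt+\sigma e_1\,dW
\ee
has a unique invariant measure and is exponentially mixing in $\W_1$. The same is true for
small $\eps>0$ if $g$ is replaced by any time-independent function satisfying
{\rm(H2)}$_1$. For the function $g$ defined above, however, \eqref{counter} has infinitely
many invariant measures for every $\eps>0$.
\end{thm}

\begin{proof}
The first two statements follow from Theorem \ref{thm:main} with $q=1$. For the third, note
that $\pi_\delta$ is an invariant measure of \eqref{counter} whenever
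\be\label{fixed}
\delta=\eps\,\Gamma(M(\pi_\delta)),
\ee
and that different solutions of \eqref{fixed} give different measures. By Lemma
\ref{lem:resp}, $M(\pi_\delta)>2\delta/\eps$ on $(0,\delta_1)$ for all small $\delta_1$. On
this interval the continuous function $M(\pi_\delta)$ takes all sufficiently small positive
values. Where $\sin\log M(\pi_\delta)=0$, the right side of \eqref{fixed} is smaller than
$\delta$. Where $\sin^2\log M(\pi_\delta)=1$, it is larger than $\delta$. So \eqref{fixed}
has a solution in every such interval $(0,\delta_1)$.
\end{proof}

\begin{rem}
The only part of (H4)(b) that fails in this example is that $|e_1'|$, being even, has more
than one maximum point. An arbitrarily small smooth, compactly supported change of the
profile restores (H4)(b). After that change, Theorem \ref{thm:main} gives a unique
invariant measure for the same $g$ and all sufficiently small $\eps$.
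\end{rem}

\end{document}
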